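\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pt}{\partial_t}
\newcommand{\vh}{\hat v}
\newcommand{\Fh}{\hat F}
\newcommand{\Sh}{\hat S}
\newcommand{\Xh}{\hat\Xi}
\newcommand{\av}[1]{\langle\nu,#1\rangle}
\newcommand{\dxdt}{\,dx\,dt}

\title{A short proof of weak-strong uniqueness for dissipative
measure-valued solutions in polyconvex elastodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For elastodynamics with a polyconvex stored energy, Demoulini, Stuart and
Tzavaras proved that a classical solution is the only dissipative
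measure-valued solution with its initial data. We give a short proof of
this theorem, under weaker hypotheses, which uses neither the enlarged
system of conservation laws nor the transport identities for the cofactor
and the determinant. In the original variables the relative entropy differs
from a coercive quantity by the Taylor remainder of the minors. This
remainder is a divergence, and one integration by parts shows that it is of
lower order.
\end{abstract}

\section{Introduction}

This article concerns the motion of an elastic body whose stored energy is
polyconvex in the sense of Ball \cite{ball}, that is, a convex function of
the minors of the deformation gradient. Global measure-valued solutions
were constructed by Demoulini, Stuart and Tzavaras in \cite{dst1}. The main
theorem of their subsequent paper \cite[Theorem 3.3]{dst} states that a
measure-valued solution which dissipates the total energy has neither
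oscillations nor concentrations as long as there is a classical solution
with the same data, and that the two solutions then coincide. Our purpose
is to give a simpler proof of that theorem.

The underlying tool is the relative entropy of Dafermos \cite{daf} and
DiPerna \cite{diperna}, which was also applied to measure-valued solutions
in \cite{bds}. The difficulty in elasticity is that the energy is not
convex. In \cite{dst} convexity is recovered by adjoining transport
identities for the minors, which leads to a system of $22$ conservation
laws \cite{qin,dst1}. The relative entropy calculation for that system
produces five terms. Two are shown to cancel, by means of the weak
continuity and the divergence structure of the minors, and the other three
are estimated in turn. The other treatments of the polyconvex case known to
us, for example \cite{lt,cgt,gjk}, also rest on the transport identities.

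Koumatos and Spirito \cite{ks} introduced a second approach, for strongly
quasiconvex energies. They keep the original variables, in which the
calculation is immediate, and make up for the lack of convexity with a
G{\aa}rding inequality whose lower order term involves the difference of
the two motions. The work then lies in that inequality. It is proved by
compactness in \cite{ks,kv}, and by localization on a suitably chosen grid
of cubes in the recent paper of Laux \cite{laux}. These results do not
contain the theorem of \cite{dst}. They require the energy to grow like a
single power of $|F|$, and the Young measure to be generated by gradients,
whereas \cite{dst} allows $|F|^5+|F|^2+|\cof F|^2+(\det F)^2$ and Young
measures on the whole space of minors.

We follow the plan of \cite{ks}, and observe that in the polyconvex case
the G{\aa}rding inequality is a single integration by parts. Let $\Phi$ be
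the vector of minors, let $F$ and $\Fh$ be the two deformation gradients,
and let $u$ be the difference of the motions. Then
\[
\Phi(F)-\Phi(\Fh)-D\Phi(\Fh)\nabla u=P\,\nabla u,\qquad
\dv P=0,\qquad |P|\le C\,|\Phi(F)-\Phi(\Fh)|
\]
for an explicit field $P$ (lemma \ref{minors}). The left side is the only
obstruction to coercivity of the relative entropy, and the formula allows
its derivative to be moved onto the classical solution. Apart from this we
need one Taylor estimate for the stress. The enlarged system, the transport
identities, the generating sequence and its weak continuity properties, and
the growth exponents all disappear from the argument.

The ingredients are classical. Integration along a segment is the usual way
to write a null Lagrangian as a divergence (see \cite{bco}). Null
Lagrangians with variable coefficients have been used in elastostatics to
prove minimality and uniqueness of equilibria \cite{siv,ss}. Lemma
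\ref{stress} is a version of an estimate in \cite{dst}, and the last step
is the familiar replacement of Gronwall's lemma by a weight in time. What
we believe to be new is the use of the displayed formula in place of the
transport identities. No result from the literature is needed in the proof.

In section \ref{pel} we define the solutions, state the theorem and check
that it contains the one in \cite{dst}. The proof is in section
\ref{rel}. The appendix verifies two standard properties of the minors.

\section{Polyconvex elastodynamics}\label{pel}

Let $Q=(\R/2\pi\mathbb Z)^3$ and $Q_T=Q\times[0,T)$ with $T<\infty$. We
write the equation $\pt^2y=\dv DW(\nabla y)$ for the motion
$y:Q_T\to\R^3$ in terms of $v=\pt y$ and $F=\nabla y$ as
\begin{equation}\label{sys}
\pt v=\dv DW(F),\qquad \pt F=\nabla v .
\end{equation}
The stored energy has the form
\[
W=G\circ\Phi,\qquad \Phi(F)=(F,\cof F,\det F)\in\R^{19}.
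\]
For $\xi=(F,Z,w)\in\R^{19}$ and $v\in\R^3$ define the stress and the
entropy by
\[
g_{i\alpha}(\xi)=\frac{\partial G}{\partial\xi^A}(\xi)\,
\frac{\partial\Phi^A}{\partial F_{i\alpha}}(F),\qquad
\eta(v,\xi)=\tfrac12|v|^2+G(\xi),
\]
with summation over repeated indices. Thus $g\circ\Phi=DW$. We assume:
\begin{itemize}
\item[(A1)] $G\in C^3(\R^{19};[0,\infty))$ and $D^2G\ge\kappa I$ for some
$\kappa>0$;
\item[(A2)] $|g|\le C(1+G)$ on $\R^{19}$.
\end{itemize}
A \emph{classical solution} is a pair
$(\vh,\Fh)\in W^{1,\infty}(\overline Q_T)$ which satisfies \eqref{sys}
almost everywhere.

\begin{definition}\label{mv}
A \emph{dissipative measure-valued solution} with data
$(v^0,F^0)\in L^2(Q)$ consists of a map $y$ with $v=\pt y$ and
$F=\nabla y$ in $L^2(Q_T)$, a weak* measurable family $\nu=(\nu_{x,t})$ of
probability measures in the variables
$(\lambda_v,\lambda_\Xi)\in\R^3\times\R^{19}$, and a non-negative Radon
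measure $\gamma$ on $Q_T$, such that $\av{\eta}\in L^1(Q_T)$,
\begin{equation}\label{means}
\av{\lambda_v}=v,\qquad \av{\lambda_\Xi}=\Phi(F)\qquad\text{a.e.,}
\end{equation}
and
\begin{align}
\iint\bigl(v\cdot\pt\varphi-\av{g}:\nabla\varphi\bigr)\dxdt
+\int v^0\cdot\varphi(x,0)\,dx&=0,\label{mom}\\
\iint\bigl(F:\pt\psi-v\cdot\dv\psi\bigr)\dxdt
+\int F^0:\psi(x,0)\,dx&=0,\label{kin}\\
\iint\dot\theta\,\bigl(\av{\eta}\dxdt+d\gamma\bigr)
+\theta(0)\int\eta(v^0,\Phi(F^0))\,dx&\ge0,\label{diss}
\end{align}
for all vector fields $\varphi\in C^1_c(Q_T)$, matrix fields
$\psi\in C^1_c(Q_T)$ and non-negative $\theta\in C^1_c([0,T))$.
\end{definition}

By (A1) and (A2), $\av{|\lambda_v|^2+|\lambda_\Xi|^2}$ and $\av{|g|}$ are
integrable on $Q_T$. All the terms above are therefore defined, and by
mollification $\varphi$ and $\psi$ may be any Lipschitz functions which
vanish near $t=T$.

\begin{theorem}\label{main}
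Assume {\rm(A1)} and {\rm(A2)}. Let $(\vh,\Fh)$ be a classical solution and
let $(y,\nu,\gamma)$ be a dissipative measure-valued solution with data
$(\vh,\Fh)|_{t=0}$. Then $\gamma=0$, and almost everywhere in $Q_T$
\[
\nu=\delta_{(\vh,\Phi(\Fh))},\qquad (v,F)=(\vh,\Fh).
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.3]{dst}. The hypotheses there include (A1),
a lower bound $m:=1+|F|^p+|Z|^q+|w|^r\le C(1+G)$ with $p>4$ and $q,r\ge2$,
and
\[
|\partial_FG|+|\partial_ZG|^{\frac p{p-1}}+|\partial_wG|^{\frac p{p-2}}
=o(m)\qquad\text{as }|\xi|\to\infty .
\]
Young's inequality then gives (A2):
\[
|g|\le C\bigl(|\partial_FG|+|\partial_ZG||F|+|\partial_wG||F|^2\bigr)
\le Cm\le C(1+G).
\]
The solutions in \cite[Definition 3.1]{dst} satisfy
\eqref{means}--\eqref{diss}, equation \eqref{kin} being the first nine of
their nineteen transport identities. Their Young measure is generated by a
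sequence of bounded energy. Applying its defining property to
$\min(\eta,k)$ and letting $k\to\infty$ gives $\av{\eta}\in L^1(Q_T)$. So
they are solutions in the sense of definition \ref{mv}.
\end{remark}

\section{Relative entropy in the original variables}\label{rel}

In this section we prove theorem \ref{main}. Constants $C$ depend only on
$G$ and the $W^{1,\infty}$ norm of $(\vh,\Fh)$. For a differentiable
function $f$ we denote the Taylor remainder by
\[
f(a|b)=f(a)-f(b)-Df(b)(a-b).
\]
Put $\Xi=\Phi(F)$ and $\Xh=\Phi(\Fh)$, introduce the Lipschitz fields
$\Sh=DW(\Fh)$ and $\Sigma=DG(\Xh)$, and let
\[
u(x,t)=\int_0^t(v-\vh)(x,s)\,ds,\qquad
h=\bigl\langle\nu,\tfrac12|\lambda_v-\vh|^2+G(\lambda_\Xi|\Xh)\bigr\rangle,
\qquad N=\Phi(F|\Fh).
\]
The two solutions have the same data, so integrating
$\pt(F-\Fh)=\nabla(v-\vh)$ in time gives $\nabla u=F-\Fh$. (Precisely, take
$\psi=\int_t^T\zeta\,ds$ in \eqref{kin}, with $\zeta$ a test function, for
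both solutions and subtract.) In particular $u(\cdot,t)\in H^1(Q)$ for
almost every $t$. The function $h$ is integrable, and by (A1),
\eqref{means} and Jensen's inequality
\begin{equation}\label{coer}
|\pt u|^2+\kappa|\Xi-\Xh|^2
\le\bigl\langle\nu,|\lambda_v-\vh|^2+\kappa|\lambda_\Xi-\Xh|^2\bigr\rangle
\le2h .
\end{equation}
It is therefore enough to show that $h=0$ and $\gamma=0$.

\subsection{The relative entropy inequality}

For $f=G$ or $f=g$, the chain rule and \eqref{means} give
\[
\av{f}-f(\Xh)-D(f\circ\Phi)(\Fh)\nabla u
=\av{f(\lambda_\Xi|\Xh)}+Df(\Xh)N .
\]
With $\hat\eta=\eta(\vh,\Xh)$, these two identities yield
\begin{align}
\av{\eta}-\hat\eta-\vh\cdot\pt u-\Sh:\nabla u&=h+\Sigma\cdot N,
\label{expE}\\
R:=\av{g}-\Sh-D^2W(\Fh)\nabla u&=\av{g(\lambda_\Xi|\Xh)}+Dg(\Xh)N.
\label{expS}
\end{align}

Let $\theta\in C^1_c([0,T))$ be non-increasing, and put
$\omega=-\dot\theta\ge0$. Subtract from \eqref{mom} and \eqref{kin} the same
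equations for the classical solution, and take $\varphi=\theta\vh$ and
$\psi=\theta\Sh$:
\begin{align*}
\iint\omega\,\vh\cdot\pt u\dxdt
&=\iint\theta\,\bigl(\pt\vh\cdot\pt u-(\av{g}-\Sh):\nabla\vh\bigr)\dxdt,\\
\iint\omega\,\Sh:\nabla u\dxdt
&=\iint\theta\,\bigl(\pt\Sh:\nabla u-\dv\Sh\cdot\pt u\bigr)\dxdt .
\end{align*}
Since $\pt\vh=\dv\Sh$, $\pt\Sh=D^2W(\Fh)\nabla\vh$ and $D^2W$ is symmetric,
the right sides add up to $-\iint\theta\,\nabla\vh:R$. The classical
solution conserves energy, because
$\pt\hat\eta=\partial_\alpha(\vh_i\Sh_{i\alpha})$, so \eqref{diss} says that
$\iint\omega\,((\av{\eta}-\hat\eta)\dxdt+d\gamma)\le0$. Inserting
\eqref{expE} we obtain
\begin{equation}\label{rei}
\iint\omega\,\bigl((h+\Sigma\cdot N)\dxdt+d\gamma\bigr)
\le\iint\theta\,\nabla\vh:R\dxdt .
\end{equation}

\subsection{Bounds for the remainders}

It remains to control $R$ and $\Sigma\cdot N$.

\begin{lemma}\label{stress}
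$|g(\xi|\Xh)|\le C\,G(\xi|\Xh)$ for all $\xi\in\R^{19}$.
\end{lemma}

\begin{proof}
Let $d=|\xi-\Xh|$, so that $\kappa d^2\le2G(\xi|\Xh)$. If $d\le1$ then
$|g(\xi|\Xh)|\le Cd^2$, because $g\in C^2$ and $\Xh$ is bounded. If $d\ge1$
then (A2) gives
$|g(\xi|\Xh)|\le C(G(\xi)+d)\le C(G(\xi|\Xh)+d^2)$.
\end{proof}

\begin{lemma}\label{minors}
For almost every $t$ there is a field $P=(P^A_{i\alpha})\in L^2(Q)$ such
that
\[
N^A=P^A_{i\alpha}\,\partial_\alpha u_i,\qquad
\partial_\alpha P^A_{i\alpha}=0,\qquad |P|\le C\,|\Xi-\Xh| .
\]
\end{lemma}

\begin{proof}
Take
\[
P=\int_0^1\bigl(D\Phi(\Fh+s\nabla u)-D\Phi(\Fh)\bigr)\,ds .
\]
The first assertion is the fundamental theorem of calculus. For every
$s\in[0,1]$ the field $\Fh+s\nabla u=\nabla(y-(1-s)u)$ is the gradient of
an $H^1$ map, so the second follows from the Piola identity \eqref{piola}.
As $D\Phi$ is a polynomial of degree two, the integral can be evaluated:
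\[
P=\tfrac13\bigl(D\Phi(F)-D\Phi(\Fh)\bigr)+\tfrac16D^2\Phi(\Fh)\nabla u .
\]
Each entry of $D\Phi$ is either a constant or, up to sign, a component of
$\Phi$ (see the appendix), and $|\nabla u|\le|\Xi-\Xh|$. This gives the
third assertion, and $P\in L^2(Q)$ follows from \eqref{coer}.
\end{proof}

By lemma \ref{minors} and \eqref{coer} we have $|N|\le|P||\nabla u|\le Ch$.
Together with \eqref{expS} and lemma \ref{stress} this gives
\begin{equation}\label{Rbound}
|R|\le Ch .
\end{equation}
Next, $P\in L^2(Q)$ is divergence free and $\Sigma_Au_i\in H^1(Q)$, so
$\int P^A_{i\alpha}\partial_\alpha(\Sigma_Au_i)\,dx=0$. Hence, for almost
every $t$,
\begin{equation}\label{garding}
\Bigl|\int\Sigma\cdot N\,dx\Bigr|
=\Bigl|\int P^A_{i\alpha}\,u_i\,\partial_\alpha\Sigma_A\,dx\Bigr|
\le C\int h^{1/2}|u|\,dx
\le\frac12\int h\,dx+C\int|u|^2\,dx .
\end{equation}
This is the G{\aa}rding inequality.

\subsection{Recovery of the classical solution}

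Substituting \eqref{Rbound} and \eqref{garding} into \eqref{rei} we find
\[
\iint\omega\,\bigl(\tfrac12h\dxdt+d\gamma\bigr)
\le C\iint\theta\,h\dxdt+C\iint\omega\,|u|^2\dxdt ,
\]
while $u|_{t=0}=0$ and \eqref{coer} give
\[
\iint\omega\,|u|^2\dxdt=2\iint\theta\,u\cdot\pt u\dxdt
\le\iint\theta\,(|u|^2+2h)\dxdt .
\]
Thus $e=h+|u|^2\in L^1(Q_T)$ satisfies
\begin{equation}\label{final}
\iint\omega\,(e\dxdt+d\gamma)\le C_*\iint\theta\,e\dxdt
\end{equation}
with $C_*$ independent of $\theta$. Given $\tau\in(0,T)$, choose
$\theta=(\tau-t)_+^n$ with $n\ge\max(2,2C_*T)$. Then
$C_*\theta\le\omega/2$, so
$\iint\omega\,(\frac12e\dxdt+d\gamma)\le0$. Since $\omega>0$ on
$[0,\tau)$, both $e$ and $\gamma$ vanish on $Q\times[0,\tau)$. As $\tau$ is
arbitrary, theorem \ref{main} follows from \eqref{coer}.\qed

\begin{remark}
The argument also gives stability when the data differ. Suppose that
$F^0-\Fh|_{t=0}=\nabla u^0$, with $u^0$ periodic and of mean zero. Add
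$u^0$ to $u$, and let $h_0$ and $N_0$ be the values of $h$ and $N$ on the
data. The right side of \eqref{rei} gains the term
$\theta(0)\int(h_0+\Sigma|_{t=0}\cdot N_0)\,dx$, and the identity for
$|u|^2$ gains $\theta(0)\int|u^0|^2dx$. Both are at most
$C\theta(0)\int h_0\,dx$, by $|N_0|\le Ch_0$ and Poincar\'e's inequality.
Since $\theta(t)=\int_t^T\omega$ and $\omega\ge0$ is arbitrary, the
resulting form of \eqref{final} implies
$\int e(t)\,dx\le C\int h_0\,dx+C\int_0^t\!\int e\,dx\,ds$ for almost every
$t$. Gronwall's lemma gives $\int h(t)\,dx\le C\exp(Ct)\int h_0\,dx$.
\end{remark}

\begin{remark}
Of the function $g$ we used only (A2), $g\in C^2$ and $g\circ\Phi=DW$. One
may therefore replace its term $\partial_wG\,\cof F$ by $\partial_wG\,Z$,
which does not change the equations when $\nu$ is a Dirac mass. After this
change (A2) holds for $G=|F|^2+|Z|^2+w^2$. So the theorem also covers
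dissipative weak solutions for $W=|F|^2+|\cof F|^2+(\det F)^2$, an energy
which the condition $p>4$ excludes.
\end{remark}

\appendix
\section{Appendix: The derivatives of the minors}

Let $F_1,F_2,F_3$ be the rows of $F$, let $e_\beta$ be the coordinate
vectors, and let $(i,j,k)$ be a cyclic permutation of $(1,2,3)$. The $i$-th
row of $\cof F$ is $F_j\times F_k$, and $\det F=F_i\cdot(F_j\times F_k)$.
Consequently the vector $(\partial\Phi^A/\partial F_{i\alpha})_\alpha$ is
either constant or one of
\[
e_\beta\times F_k,\qquad F_j\times e_\beta,\qquad F_j\times F_k .
\]
Each entry of $D\Phi$ is thus a constant or, up to sign, an entry of $F$ or
$\cof F$. If $F=\nabla z$ with $z$ smooth, each of these vectors is a cross
product of two gradients and so is divergence free:
\begin{equation}\label{piola}
\partial_\alpha\Bigl(\frac{\partial\Phi^A}{\partial F_{i\alpha}}(\nabla z)
\Bigr)=0 .
\end{equation}
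Since $D\Phi$ has degree two, \eqref{piola} extends by mollification to all
$z\in H^1$, in the sense of distributions.

\end{document}
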